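\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{convention}{Convention}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\1}{\mathbb{I}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\kb}{\mathsf{b}}
\newcommand{\ks}{\mathsf{s}}
\newcommand{\kp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
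\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pn}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Sharp Propagation of Chaos for Interacting SPDEs]{Sharp Propagation of Chaos for Weakly Interacting Stochastic Partial Differential Equations with Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Propagation of Chaos, Optimal Rate, McKean--Vlasov Equation, SPDE, Stochastic Heat Equation, Wasserstein Distance, Generalized Coupling, Factorization Method}


\begin{abstract}
We determine the rate of propagation of chaos for stochastic heat equations which interact locally through a non-degenerate noise coefficient. On path space, the Wasserstein distance between \(k\) out of \(N\) particles and \(k\) independent copies of the McKean--Vlasov limit has the exact order \((k/N)^{2/3}\), uniformly in \(1 \leq k \leq N\). Thus the coupling rate \((k/N)^{1/2}\) is not optimal, and the rate \(k/N\) known for interacting drifts is false. We prove the corresponding upper bound for general semilinear equations in Hilbert spaces, with an optimal exponent which is determined by the Hilbert--Schmidt norm of the semigroup.
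\end{abstract}

\maketitle
\frenchspacing

\section{Introduction}
If \(N\) particles interact through their empirical distribution, then any \(k \ll N\) of them behave almost like independent solutions of a \emph{McKean--Vlasov (MKV) equation}. This is the \emph{propagation of chaos} property, and its quantitative theory asks for the size of the error. For finite dimensional diffusions, the coupling method \cite{Szn} gives the order \((k/N)^{1/2}\). Lacker \cite{Lac} discovered that the true order is \(k/N\) if the noise is non-degenerate and only the drifts interact. We show that a third rate appears when the particles are random fields and the interaction enters the noise.

\subsection{Contributions of this paper}
We consider the stochastic partial differential equations (SPDEs)
\begin{equation}\label{eq:PS}
dX^{i}_t = AX^{i}_t dt + b(t, X^{i}_t, \cX_t) dt + \sigma(t, X^{i}_t, \cX_t) dW^i_t, \qquad \cX_t \triangleq \frac1N \sum_{j=1}^N \delta_{X^{j}_t},
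\end{equation}
for \(i = 1, \dots, N\), with independent cylindrical Brownian motions \(W^i\), and the MKV SPDE
\begin{equation}\label{eq:MKV}
dX_t = AX_t dt + b(t, X_t, \mu_t) dt + \sigma(t, X_t, \mu_t) dW_t, \qquad \mu_t \triangleq \Law(X_t).
\end{equation}
Let \(P^{N,k}\) be the law of the paths \((X^1, \dots, X^k)\) and let \(\mu\) be the law of \(X\). Criens \cite{Cri} proved that \(P^{N,k} \to \mu^{\otimes k}\) under continuity and uniqueness assumptions, and also under Lipschitz assumptions. We study the speed of this convergence.

Our first result (Theorem~\ref{theo:upper}) concerns general equations with non-degenerate noise and regular coefficients. If the semigroup generated by \(A\) has Hilbert--Schmidt norm \(O(t^{\alpha - 1/2})\), where \(0 < \alpha < 1/2\), then the Wasserstein distances on path space satisfy
\[
\W_p(P^{N,k}, \mu^{\otimes k}) \leq C (k/N)^{1/(2 - 2\alpha)}, \qquad 1 \leq k \leq N.
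\]
The coefficients may be nonlinear in the measure, and the interaction need not be small.

Our second result (Theorem~\ref{theo:sharp}) is a dichotomy for local pair interactions and \(A = -(-\Delta)^m\) on the \(d\)-dimensional torus. If the noise does not depend on the other particles, the distance is \(O(k/N)\). In \emph{every} other case it has the exact order \((k/N)^{2m/(2m+d)}\), and chaos does not propagate in total variation or in relative entropy on path space. For the stochastic heat equation this reads
\[
\W_p(P^{N,k}, \mu^{\otimes k}) \asymp (k/N)^{2/3}.
\]
These statements hold for the \(L^q\)-norms in time. For the uniform norm our upper bounds lose an arbitrarily small amount in the exponent. Finally, Theorem~\ref{theo:fixed} gives faster rates for the marginals at a fixed time.

The exponent \(2/3\) has a simple explanation. The noise intensity of the particles carries a common, almost centered error of size \(N^{-1/2}\). Observing \(k\) fields at the parabolic scale \(\ell\) provides about \(k\ell^{-3}\) samples of the noise. So the error is hidden as long as \(k\ell^{-3} \ll N\). Below the scale \(\ell = (k/N)^{1/3}\) it is visible and has to be removed by transport. There the fields have amplitude \(\ell^{1/2}\), and the cost is \(k^{1/2}N^{-1/2}\ell^{1/2} = (k/N)^{2/3}\). To prove the upper bound, we switch the error on scale by scale, from coarse to fine. We then show that the velocity of the resulting curve of processes has a small conditional mean given its position.

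\subsection{Relation to earlier work}
Qualitative MKV limits for SPDEs were established in \cite{BKKX,Cri,HLL}, among others. Hong, Liu and Yang \cite{HLY} recently obtained strong rates up to \(N^{-1/2+\delta}\) by synchronous coupling. They work in a variational framework which allows superlinear coefficients and degenerate noise.

The entropy method of \cite{Lac} was extended to drifts which are nonlinear in the measure in \cite{AL}, and to SPDEs with interacting drifts in \cite{Han}. The case of non-interacting noise in Theorem~\ref{theo:sharp} is a Wasserstein counterpart of the latter result. Interacting diffusion coefficients are excluded in \cite{Lac}. For time marginals in finite dimensions they are covered by the weak error estimates of order \(1/N\) in \cite{CST,CF}, and by the entropy bound of order \((k/N)^2\) which Grass, Guillin and Poquet \cite{GGP} prove under a smallness condition. Entropy bounds on path space are impossible in our setting, as Theorem~\ref{theo:sharp} shows. To our knowledge, no Wasserstein rate beyond \((k/N)^{1/2}\) was known for SPDEs with interacting noise.

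Several of our tools come from elsewhere. We use the factorization method as in \cite{Cri,DZ}. Bounding a Wasserstein distance by a conditional velocity is familiar from \cite{AGS,Bon,OV}. Our feedback controls are generalized couplings in the sense of \cite{KS}, and the singular one in Section~\ref{sec:fixed} is modeled on \cite{Wan}. The halving argument in Lemma~\ref{lem:ES} is from \cite{BKZ}. The lower bound quantifies the known fact that the noise intensity can be read from variations of the path \cite{PT}. A related obstruction for Lipschitz test functions in the numerical analysis of SPDEs appears in \cite{Bre}.

\subsection{Structure of the paper and notation}
The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:upper}--\ref{sec:fixed}. For stochastic integration in Hilbert spaces, including the Fubini and Girsanov theorems, we refer to \cite{DZ}. We write \(\|\cdot\|_p\) for the \(L^p\)-norm of a random variable with values in a normed space, and we set \(\eps \triangleq N^{-1/2}\).

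\begin{convention}
The value of a constant \(C\) may vary between occurrences. It may depend on the model, on \(T\) and on the exponents in use, but never on \(k\), \(N\) or the scale parameter \(\lambda\).
\end{convention}

\section{Rates of Propagation of Chaos for Weakly Interacting SPDEs}\label{sec:main}

\subsection{An Upper Bound for Semilinear Equations}
Let \(E\) and \(H\) be separable real Hilbert spaces, and let \(A\) generate a \(C_0\)-semigroup \(S\) on \(E\). We denote bounded operators by \(L(H,E)\), Hilbert--Schmidt operators by \(L_2(H,E)\), and the \(1\)-Wasserstein space over \(E\) by \((M^1(E), \w_1)\). Fix \(T > 0\) and \(0 < \alpha < 1/2\).

It is convenient to measure both coefficients in one norm. Consider pairs \(f = (b, g)\), where \(b \in E\) and \(g \colon (0,T] \to L_2(H,E)\) satisfies \(g(r + r') = S_{r'} g(r)\). Set
\[
|f|_r \triangleq \big(\|b\|_E^2 + r^{1-2\alpha} \|g(r)\|^2_{L_2(H,E)}\big)^{1/2}, \qquad |f|_* \triangleq \sup_{0 < r \leq T} |f|_r,
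\]
and let \(\K\) be the Banach space of pairs with \(|f|_* < \infty\). An operator \(\sigma \in L(H,E)\) is identified with \(r \mapsto S_r\sigma\). Measurability and expectations in \(\K\) are understood for each \(r\) separately.

Let \(b\) and \(\sigma\) be (strongly) Borel maps from \([0,T] \times E \times M^1(E)\) into \(E\) and \(L(H,E)\), and set \(F \triangleq (b, \sigma)\). In the following conditions \(L\) is a constant, and the inequalities hold for all values of the arguments.
\begin{enumerate}
\item[(I)] The initial values are i.i.d. with law \(\mu_0\), which has finite moments of all orders.
\item[(A1)] The map \(x \mapsto F(t,x,\nu) \in \K\) has a G\^ateaux derivative \(DF\), \(|F(t,0,\delta_0)|_* \leq L\), and
\[
|F(t,x,\nu) - F(t,x',\nu')|_* \leq L\big(\|x - x'\|_E + \w_1(\nu,\nu')\big).
\]
\end{enumerate}
Under (I) and (A1), the equations \eqref{eq:PS} and \eqref{eq:MKV} have unique continuous mild solutions with finite moments on any driving system, see \cite[Theorem 2.12, Proposition 3.4]{Cri}. We need three more conditions.
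\begin{enumerate}
\item[(A2)] \(|DF(t,x,\nu)e - DF(t,x,\nu')e|_* \leq L\, \w_1(\nu,\nu') \|e\|_E\).
\item[(A3)] For every \((t,x)\) there is a \(1\)-Lipschitz map \(\varphi\) from \(E\) into a separable Hilbert space such that
\[
\big|\E[F(t,x,\rho)] - F(t,x,\E[\rho])\big|_* \leq L \Big\| \int \varphi \, d(\rho - \E[\rho]) \Big\|_2^2
\]
for every random element \(\rho\) of \(M^1(E)\) with \(\|\w_1(\rho,\delta_0)\|_2 < \infty\).
\item[(A4)] \(\sigma(t,x,\mu_t)\sigma^*(t,x,\mu_t) \geq L^{-2}\operatorname{Id}\).
\end{enumerate}

For a separable Banach space \(\X\), we give \(\X^k\) the norm \((\sum_{i \leq k} \|x^i\|_\X^2)^{1/2}\), and we write \(\W^\X_p\) for the associated \(p\)-Wasserstein distance. Here is our first main result.

\begin{theorem}\label{theo:upper}
Suppose that \textup{(I)} and \textup{(A1)--(A4)} hold, and that either
\begin{enumerate}
\item[\textup{(a)}] \(\X = L^q([0,T],E)\) with \(2 \leq q < \infty\), and \(a = \alpha\), or
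\item[\textup{(b)}] \(\X = C([0,T],E)\) and \(0 < a < \alpha\).
\end{enumerate}
Then, for every \(1 \leq p < \infty\),
\[
\W^\X_p(P^{N,k}, \mu^{\otimes k}) \leq C \Big(\frac kN\Big)^{1/(2-2a)}, \qquad 1 \leq k \leq N.
\]
\end{theorem}

\begin{example}
Conditions (A1)--(A3) hold for pair interactions \(F(t,x,\nu) = \int F^\circ(x,y)\nu(dy)\) if \(F^\circ \colon E \times E \to \K\) has a bounded Lipschitz derivative. In this case the left-hand side in (A3) vanishes. By Taylor's formula they also hold for \(F(t,x,\nu) = F^\circ(x, \int \varphi\, d\nu)\), where \(\varphi\) is a Lipschitz map into a separable Hilbert space and \(F^\circ\) has a bounded Lipschitz derivative. If \(\|S_r\|_{L_2(E)} \leq Cr^{\alpha - 1/2}\), it suffices to check these properties in the norm of \(E \times L(H,E)\).
\end{example}

\begin{remark}
Condition (A4) cannot be dropped. For \(E = \mathbb{R}^2\) and \(X^i_t = (W^i_t, \int_0^t \frac1N \sum_j W^j_s ds)\), the second coordinate of the limit is zero. Hence the distance is at least of order \((k/N)^{1/2}\).
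\end{remark}

\subsection{The Exact Rate for Local Interactions}\label{sec:local}
Let \(\Td = (\mathbb{R}/\mathbb{Z})^d\), \(E = H = L^2(\Td)\) and \(A = -(-\Delta)^m\) with a real number \(m > d/2\). Take \(\kb, \ks \in C^2_b(\mathbb{R}^2)\) with \(\inf \ks > 0\), and consider
\begin{equation}\label{eq:local}
\partial_t u^i = A u^i + \frac1N \sum_{j=1}^N \kb(u^i, u^j) + \frac1N \sum_{j=1}^N \ks(u^i, u^j)\, \dot W^i, \qquad i = 1, \dots, N.
\end{equation}
All fields are evaluated at the same point \((t,z)\), and the \(\dot W^i\) are independent space-time white noises. This is a system of the form \eqref{eq:PS}. We assume (I) and set
\[
\alpha \triangleq \frac12 - \frac{d}{4m}, \qquad \theta \triangleq \frac{1}{2 - 2\alpha} = \frac{2m}{2m + d}.
\]

\begin{theorem}\label{theo:sharp}
Consider \eqref{eq:local}. Let \(1 \leq p < \infty\), \(2 \leq q < \infty\) and \(\X = L^q([0,T],E)\).
\begin{enumerate}
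\item[\textup{(i)}] If \(\partial_2 \ks \not\equiv 0\), there are \(C\) and \(N_0\) such that for all \(N \geq N_0\) and \(1 \leq k \leq N\)
\[
\frac1C \Big(\frac kN\Big)^{\theta} \leq \W^\X_p(P^{N,k}, \mu^{\otimes k}) \leq C \Big(\frac kN\Big)^{\theta}.
\]
On \(C([0,T],E)\) the same lower bound holds, and the upper bound holds with every exponent below \(\theta\). Moreover, the total variation distance between \(P^{N,k}\) and \(\mu^{\otimes k}\) is at least \(1/C\), and \(P^{N,k}\) is not absolutely continuous w.r.t. \(\mu^{\otimes k}\).
\item[\textup{(ii)}] If \(\partial_2 \ks \equiv 0\), then \(\W^\X_p(P^{N,k}, \mu^{\otimes k}) \leq Ck/N\). This also holds on \(C([0,T],E)\).
\end{enumerate}
\end{theorem}

\begin{remark}
The stochastic heat equation is the case \(m = d = 1\), where \(\theta = 2/3\). If \(\kb = 0\) and \(\ks\) depends only on its second variable, then \eqref{eq:local} satisfies (A1)--(A4). Varying \(m\), we see that the exponent in Theorem~\ref{theo:upper}~(a) is optimal for every \(\alpha \in (0,1/2)\).
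\end{remark}

A single time slice reveals less about the noise intensity than the whole path. This leads to better rates for the time marginals \(P^{N,k}_t\). For these we prove only upper bounds.

\begin{theorem}\label{theo:fixed}
For the system \eqref{eq:local}, \(1 \leq p < \infty\) and \(1 \leq k \leq N\),
\[
\sup_{t \leq T} \W^E_p(P^{N,k}_t, \mu_t^{\otimes k}) \leq C\, \mathsf{r}(k/N), \qquad
\mathsf{r}(x) \triangleq \begin{cases} x, & m > d,\\ x\log(2/x), & m = d,\\ x^{m/d}, & m < d. \end{cases}
\]
\end{theorem}

\section{Proof of Theorem~\ref{theo:upper}}\label{sec:upper}
Steps 0 and 1 collect the tools. In Step 2 we place \(k\) particles in an independent centered environment. In Step 3 we interpolate between this system and the limit. Step 4 contains the main estimate, and in Step 5 we conclude.

In case (a) we may increase \(q\) so that \(q > 1/\alpha\). In case (b) we fix \(q > 1/(\alpha - a)\). As \(q\) can be taken arbitrarily large, it suffices to bound \(\W_q^\X\). The moment estimates below hold for \emph{every} \(p \geq q\). We use this freely when we apply H\"older's inequality.

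\step{Step 0: Estimates for Convolutions.}
For an \(E\)-valued process \(Z\), set \(\tn{Z}_{p,t} \triangleq \sup_{s \leq t}\|Z_s\|_p\) in case (a), and \(\tn{Z}_{p,t} \triangleq \|\sup_{s \leq t}\|Z_s\|_E\|_p\) in case (b). We drop \(t\) if \(t = T\). Bold letters denote \(k\)-tuples. Minkowski's inequality gives
\begin{equation}\label{eq:tuple}
\|\mathbf{Z}\|_{L^p(\Omega;\X^k)} \leq C\sqrt{k}\, \max_{i \leq k}\, \tn{Z^i}_p.
\end{equation}
For a predictable \(\K\)-valued process \(f = (b,g)\), set \([f_s]_p \triangleq \sup_r \| |f_s|_r \|_p\) and \([f]_p \triangleq \sup_s [f_s]_p\). For \(\lambda \geq 0\) and a predictable \(H\)-valued process \(\vartheta\), define
\begin{align*}
J_\lambda(Z)_t &\triangleq \int_0^t e^{-\lambda(t-s)} S_{t-s} Z_s ds, \qquad
K_\lambda(f,\vartheta)_t \triangleq \int_0^t e^{-\lambda(t-s)} g_s(t-s)\vartheta_s ds,\\
I_\lambda(f)_t &\triangleq J_\lambda(b)_t + \int_0^t e^{-\lambda(t-s)} g_s(t-s) dW_s.
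\end{align*}

\begin{lemma}\label{lem:conv}
We have \(\sup_{t \leq T} \|I_\lambda(f)_t\|_p \leq C(1+\lambda)^{-\alpha}[f]_p\) and, for a continuous version,
\begin{equation}\label{eq:max}
\Big\| \sup_{s \leq t} \|I_\lambda(f)_s\|_E \Big\|_p \leq C(1+\lambda)^{1/p - \alpha} \Big(\int_0^t [f_s]_p^p\, ds\Big)^{1/p}.
\end{equation}
The same holds for \(K_\lambda(f,\vartheta)\), with \([f_s]_{2p}\|\vartheta_s\|_{2p}\) in place of \([f_s]_p\).
\end{lemma}
\begin{proof}
For \(0 \leq \gamma < \alpha\), define \(Z^\gamma_t\) like \(I_\lambda(f)_t\), with the extra weight \((t-s)^{-\gamma}\) in both integrals. The inequalities of Burkholder, Cauchy--Schwarz and Minkowski give
\[
\|Z^\gamma_t\|_p^2 \leq C\int_0^t e^{-2\lambda(t-s)} (t-s)^{2\alpha - 2\gamma - 1} [f_s]_p^2\, ds.
\]
The choice \(\gamma = 0\) proves the first claim. For \(1/p < \gamma < \alpha\) we use the factorization formula \cite[Theorem 5.10]{DZ}
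\[
I_\lambda(f)_t = \frac{\sin(\pi\gamma)}{\pi}\int_0^t (t-s)^{\gamma-1} e^{-\lambda(t-s)} S_{t-s} Z^\gamma_s ds.
\]
H\"older's inequality in this formula produces the factor \((1+\lambda)^{1/p-\gamma}\). Young's inequality in the preceding one produces \((1+\lambda)^{\gamma-\alpha}\). This proves \eqref{eq:max}. The integral \(K_\lambda\) is treated in the same way, by the Cauchy--Schwarz inequality.
\end{proof}

In both cases (a) and (b) we therefore have
\begin{equation}\label{eq:conv}
\begin{gathered}
\tn{I_\lambda(f)}_p \leq C(1+\lambda)^{-a}[f]_p, \qquad \tn{J_\lambda(Z)}_p \leq C(1+\lambda)^{-1}\tn{Z}_p,\\
\tn{K_\lambda(f,\vartheta)}_p \leq C(1+\lambda)^{-a}[f]_{2p}\sup_{t \leq T}\|\vartheta_t\|_{2p}.
\end{gathered}
\end{equation}
From \eqref{eq:max} and Gronwall's lemma we get the following principle.
\begin{enumerate}
\item[(G)] Suppose that \(\tn{Z}_p < \infty\), \(\|Z\|_E \leq \|\cR\|_E + \|I_0(f)\|_E + \|I_\lambda(f')\|_E\), and \([f_s]_p + [f'_s]_p \leq C\|Z_s\|_p\) for all \(s\). Then \(\tn{Z}_{p,t} \leq C\tn{\cR}_{p,t}\) for all \(t\).
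\end{enumerate}
By \eqref{eq:max} and Picard iteration, all equations below have unique solutions with finite moments, and these are measurable functions of their inputs. Finally, the stochastic Fubini theorem gives
\begin{equation}\label{eq:res}
I_{\lambda'} - I_\lambda = (\lambda - \lambda') J_{\lambda'} I_\lambda, \qquad \lambda, \lambda' \geq 0.
\end{equation}

\step{Step 1: Three Auxiliary Lemmas.}
The first lemma concerns functions of independent variables \(\omega_1, \dots, \omega_N\), and possibly of further independent variables. We write \(\E_\cI\) for integration over \((\omega_j)_{j \in \cI}\). The superscript \((j)\) means that \(\omega_j\) is replaced by an independent copy.

\begin{lemma}\label{lem:ES}
Let \(U\) take values in a separable Hilbert space.
\begin{enumerate}
\item[\textup{(i)}] \(\|U - \E_\cI U\|_p \leq C (\sum_{j \in \cI} \|U - U^{(j)}\|_p^2)^{1/2}\).
\item[\textup{(ii)}] Let \(\Gamma\) be a random bounded operator from this space into another separable Hilbert space. Suppose that \(\E_{\{1,\dots,N\}}\) annihilates \(\Gamma\) and \(U\). If \(\|\Gamma - \Gamma^{(j)}\|_{2p} \leq \kappa_1\) for the operator norm and \(\|U - U^{(j)}\|_{2p} \leq \kappa_2\) for all \(j\), then \(\|\Gamma U\|_p \leq C\kappa_1\kappa_2 N\log(2N)\).
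\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Burkholder's inequality for the Doob martingale of \(U\).

For (ii), set \(\Gamma_j \triangleq \E_{\{j+1,\dots,N\}}(\Gamma - \E_{\{j\}}\Gamma)\), so that \(\Gamma = \sum_j \Gamma_j\) and \(\|\Gamma_j\|_{2p} \leq \kappa_1\). Let \(\Gamma_\cI \triangleq \sum_{j \in \cI}\Gamma_j\) and \(\phi(\cI) \triangleq \|\Gamma_\cI(U - \E_\cI U)\|_p\). Then \(\phi(\{j\}) \leq \kappa_1\kappa_2\). If \(\cI\) is the disjoint union of \(\cI_1\) and \(\cI_2\), then
\[
U - \E_\cI U = (U - \E_{\cI_1}U) + Z, \qquad Z \triangleq \E_{\cI_1}(U - \E_{\cI_2}U).
\]
As \(Z\) does not depend on \((\omega_j)_{j \in \cI_1}\), the variables \((\Gamma_j Z)_{j \in \cI_1}\) are martingale differences. Burkholder's inequality and (i) give \(\|\Gamma_{\cI_1}Z\|_p \leq C|\cI_1|^{1/2}|\cI_2|^{1/2}\kappa_1\kappa_2\). Exchanging the roles of \(\cI_1\) and \(\cI_2\) and adding, we find
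\[
\phi(\cI) \leq \phi(\cI_1) + \phi(\cI_2) + C|\cI|\kappa_1\kappa_2.
\]
The claim follows by halving \(\{1,\dots,N\}\) repeatedly.
\end{proof}

In the next two lemmas \(\Y\) is one of the spaces \(\X^k\) or \(E^k\).

\begin{lemma}\label{lem:transport}
Let \([0,\Lambda] \ni \lambda \mapsto X^\lambda \in L^p(\Omega;\Y)\) be Lipschitz and differentiable with derivative \(V^\lambda\). If \(\|\E[V^\lambda \mid X^\lambda]\|_p \leq \phi(\lambda)\) for a continuous function \(\phi\), then the \(p\)-Wasserstein distance between the laws of \(X^0\) and \(X^\Lambda\) is at most \(\int_0^\Lambda \phi(\lambda) d\lambda\).
\end{lemma}
\begin{proof}
There are finite rank contractions \(\Pi_n\) of \(\Y\) which converge strongly to the identity: combine orthogonal projections in \(E\) with local averaging or linear interpolation in time. The laws of \(\Pi_n X^\lambda\) solve the continuity equation for a Borel version of the field \(v(\lambda,x) \triangleq \E[\Pi_n V^\lambda \mid \Pi_n X^\lambda = x]\), and \(\|v(\lambda, \Pi_n X^\lambda)\|_p \leq \phi(\lambda)\). The superposition principle \cite[Theorem 8.2.1]{AGS} states that such a solution in a finite dimensional space is the flow of marginals of a random absolutely continuous curve \(\gamma\) with \(\dot\gamma_\lambda = v(\lambda,\gamma_\lambda)\). By Minkowski's inequality, \(\|\gamma_\Lambda - \gamma_0\|_p \leq \int_0^\Lambda \phi(\lambda)d\lambda\). Now let \(n \to \infty\).
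\end{proof}

\begin{lemma}\label{lem:cond}
Let \(X, \tilde X, U, V \in L^{2p}(\Omega;\Y)\) and \(R \in L^{2p}(\Omega)\). If \(\E[RU \mid \tilde X] = 0\), then
\[
\|\E[V \mid X]\|_p \leq 2\|V - RU\|_p + 6\|V\|_{2p} P(X \neq \tilde X)^{1/(2p)}.
\]
\end{lemma}
\begin{proof}
Set \(G \triangleq \{X = \tilde X\}\) and \(G' \triangleq \{P(G \mid \tilde X) \geq 1/2\}\). By Markov's inequality, \(P((G \cap G')^c) \leq 3P(G^c)\). Let \(p'\) be conjugate to \(p\), and let \(\phi\) be a simple \(\Y^*\)-valued function with \(\|\phi(X)\|_{p'} \leq 1\). The variable \(Z \triangleq \phi(\tilde X)\1_{G'}\) is \(\sigma(\tilde X)\)-measurable and equals \(\phi(X)\) on \(G \cap G'\). Moreover, \(\E[\|Z\|^{p'}] \leq 2\E[\|\phi(\tilde X)\|^{p'}\1_G] \leq 2\). Hence
\[
\E[\langle \phi(X), V\rangle] = \E[\langle Z, V - RU\rangle] + \E[\langle \phi(X) - Z, V\rangle] \leq 2\|V - RU\|_p + 3\|V\1_{(G \cap G')^c}\|_p.
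\]
Apply H\"older's inequality and take the supremum over \(\phi\).
\end{proof}

\step{Step 2: Passing to an Independent Environment.}
Let \(\zeta_j \triangleq (X^j_0, W^j)\) be the inputs of \eqref{eq:PS}, and let \(\zeta'\) be an independent copy of \(\zeta\). For any vector \(\omega\) of \(N\) independent inputs, we write \(X^i(\omega)\) and \(\cX(\omega)\) for the particle system and its empirical distribution. By (I), (A1), exchangeability, \eqref{eq:max} and Gronwall's lemma, \(\tn{X^i}_p \leq C\).

The number \(\phi(t) \triangleq \tn{X^i - (X^i)^{(j)}}_{p,t}\) is the same for all \(i \neq j\). We have \(\|\w_1(\cX_t, \cX_t^{(j)})\|_p \leq \phi(t) + C/N\), so \eqref{eq:max} gives \(\phi(t)^p \leq C\int_0^t (\phi(s) + 1/N)^p ds\). Consequently,
\begin{equation}\label{eq:infl}
\sup_{t \leq T} \|\w_1(\cX_t, \cX_t^{(j)})\|_p \leq C/N.
\end{equation}

The \emph{environment} is the vector \(\omega^* \triangleq (\zeta'_1, \dots, \zeta'_k, \zeta_{k+1}, \dots, \zeta_N)\). It is independent of \(\zeta_1, \dots, \zeta_k\). Define
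\[
\bar F(t,x) = (\bar b, \bar\sigma)(t,x) \triangleq F(t,x,\mu_t), \qquad \xi(t,x) \triangleq F(t,x,\cX_t(\omega^*)) - \E[F(t,x,\cX_t(\omega^*))].
\]
We abbreviate \((\xi(t,Z_t))_{t \leq T}\) by \(\xi(Z)\), and likewise for other coefficients. By \eqref{eq:infl} and Lemma~\ref{lem:ES}~(i), applied to each Hilbertian seminorm \(|\cdot|_r\),
\begin{equation}\label{eq:xi}
[\xi(Z)]_p \leq C\eps \quad \text{whenever \(Z\) is independent of \(\omega^*\).}
\end{equation}
For \(i \leq k\), let \(X^{\infty,i}\) solve \(X^{\infty,i} = SX^i_0 + I_0((\bar F + \xi)(X^{\infty,i}))\) with the noise \(W^i\).

\begin{lemma}\label{lem:dec}
With \(e_N(t) \triangleq \w_1(\Law(X^1_t), \mu_t)\), we have
\[
\tn{X^i - X^{\infty,i}}_{p,t} \leq C\frac{\sqrt k}{N} + C\Big(\int_0^t e_N(s)^p ds\Big)^{1/p}, \qquad i \leq k.
\]
\end{lemma}
\begin{proof}
Let \(Z(\omega)\) solve \(Z = SX^i_0 + I_0(F(Z, \cX(\omega)))\) with the noise \(W^i\), and set \(f(\omega) \triangleq F(Z(\omega), \cX(\omega))\). Note that \(Z(\zeta) = X^i\). By \eqref{eq:infl}, (A1) and (G), replacing one coordinate of \(\omega\) by an independent copy changes \(f\) by at most \(C/N\) in the norm \([\cdot]_p\). This does not require that \(\omega\) is independent of \(\zeta_i\).

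Let \(\omega^\circ\) be \(\zeta\) with \(\zeta_i\) replaced by \(\zeta_i'\). Then \([f(\zeta) - f(\omega^\circ)]_p \leq C/N\). The vectors \(\omega^\circ\) and \(\omega^*\) are independent of \(\zeta_i\), and they differ only by resampling the coordinates in \(\cI \triangleq \{1,\dots,k\}\setminus\{i\}\). Thus \(\E_\cI f(\omega^\circ) = \E_\cI f(\omega^*)\), and Lemma~\ref{lem:ES}~(i) gives \([f(\omega^\circ) - f(\omega^*)]_p \leq C\sqrt k/N\). It follows that \(\tn{X^i - Z(\omega^*)}_p \leq C\sqrt k/N\).

The coefficients of \(Z(\omega^*)\) and \(X^{\infty,i}\) differ by \(\E[F(t,x,\cX_t)] - \bar F(t,x)\). We have \(\E[\cX_t] = \Law(X^1_t)\), and for \(\rho = \cX_t\) the right-hand side of (A3) is at most \(C/N\), by \eqref{eq:infl} and Lemma~\ref{lem:ES}~(i). So this difference has \(|\cdot|_*\)-norm at most \(C/N + Le_N(t)\). Now use (G) and \eqref{eq:max}.
\end{proof}

\step{Step 3: The Interpolation.}
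From now on only the noises \(W^1, \dots, W^k\) are used, and we include \(\omega^*\) in the initial \(\sigma\)-field. We omit the index \(i \leq k\). For \(\lambda \geq 0\), define \(X^\lambda\) by
\begin{equation}\label{eq:interp}
X^\lambda = SX_0 + I_0((\bar F + \xi)(X^\lambda)) - Y^\lambda, \qquad Y^\lambda \triangleq I_\lambda(\xi(X^\lambda)).
\end{equation}
Thus the environment acts through the kernel \((1 - e^{-\lambda r})S_r\), that is, only on time scales above \(1/\lambda\). By \eqref{eq:res},
\begin{equation}\label{eq:control}
X^\lambda = SX_0 + I_0(\bar F(X^\lambda)) + J_0(\lambda Y^\lambda).
\end{equation}
In particular, \(\mathbf{X}^0\) has law \(\mu^{\otimes k}\) and is independent of \(\omega^*\). The map \(\xi(t,\cdot)\) is \(2L\)-Lipschitz. So (G) with \(\cR = (I_0 - I_\lambda)(\xi(X^0))\), together with \eqref{eq:xi}, gives \(\tn{X^\lambda - X^0}_p \leq C\eps\). Hence \([\xi(X^\lambda)]_p \leq C\eps\). From \eqref{eq:conv} and (G) we obtain
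\begin{equation}\label{eq:Y}
\tn{X^\lambda - X^\infty}_p \leq C\tn{Y^\lambda}_p \leq C\eps(1+\lambda)^{-a}.
\end{equation}
Let \(V^\lambda\) solve the linear equation
\[
V^\lambda = \cL(V^\lambda) + J_\lambda(Y^\lambda), \qquad \cL(Z) \triangleq I_0(D\bar F(X^\lambda)Z) + (I_0 - I_\lambda)(D\xi(X^\lambda)Z).
\]
By (G), \eqref{eq:conv} and \eqref{eq:Y},
\begin{equation}\label{eq:V}
\tn{V^\lambda}_p \leq Cv_\lambda, \qquad v_\lambda \triangleq \eps(1+\lambda)^{-1-a}.
\end{equation}

Let us check that \(V^\lambda\) is the derivative of \(\lambda \mapsto X^\lambda\). For \(\lambda' = \lambda + \delta\), \eqref{eq:res} gives
\[
X^{\lambda'} - X^\lambda = I_0\big(\bar F(X^{\lambda'}) - \bar F(X^\lambda)\big) + (I_0 - I_{\lambda'})\big(\xi(X^{\lambda'}) - \xi(X^\lambda)\big) + \delta J_{\lambda'}(Y^\lambda).
\]
By (G), the curve is Lipschitz. Set \(Z \triangleq (X^{\lambda'} - X^\lambda)/\delta - V^\lambda\). For \(\phi \in \{\bar F, \xi\}\) we split
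\[
\frac{\phi(X^{\lambda'}) - \phi(X^\lambda)}{\delta} - D\phi(X^\lambda)V^\lambda = \frac{\phi(X^{\lambda'}) - \phi(X^\lambda + \delta V^\lambda)}{\delta} + \rho^\delta.
\]
The first term on the right has norm at most \(2L\|Z\|_E\). By G\^ateaux differentiability and dominated convergence, \(\int_0^T [\rho^\delta_s]_p^p ds \to 0\) as \(\delta \to 0\). Replacing \(\lambda'\) by \(\lambda\) in the operators of the remaining terms costs \(O(\delta)\), by \eqref{eq:res}. Thus \eqref{eq:max} and (G) show that \(\tn{Z}_p \to 0\).

\step{Step 4: The Conditional Velocity.}
Fix \(\lambda\) and set \(h_\lambda \triangleq \sqrt k\,\eps(1+\lambda)^{1-a}\). In this step we prove that
\begin{equation}\label{eq:key}
\big\|\E[\mathbf{V}^\lambda \mid \mathbf{X}^\lambda]\big\|_p \leq C\sqrt k\, v_\lambda\big(h_\lambda + \eps\log(2N)\big).
\end{equation}

We start with a change of measure which removes the last term in \eqref{eq:control}. Define
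\[
\vartheta_t \triangleq \lambda\, \bar\sigma^*(\bar\sigma\bar\sigma^*)^{-1}(t, X^\lambda_t)\, Y^\lambda_t, \qquad \mathscr{E}_t \triangleq \sum_{i \leq k}\int_0^t \|\vartheta^i_s\|_H^2 ds, \qquad \tau \triangleq \inf(t \colon \mathscr{E}_t \geq 1) \wedge T.
\]
By (A4) and \eqref{eq:Y}, \(\sup_t \|\vartheta_t\|_p + \|\mathscr{E}_T^{1/2}\|_p \leq Ch_\lambda\). Set
\[
R \triangleq \exp\Big(-\sum_{i \leq k}\int_0^\tau \langle\vartheta^i_s, dW^i_s\rangle_H - \frac{\mathscr{E}_\tau}{2}\Big), \qquad dQ \triangleq R\,dP, \qquad B^i \triangleq W^i + \int_0^{\cdot \wedge \tau}\vartheta^i_s ds.
\]
Since \(\mathscr{E}_\tau \leq 1\), all moments of \(R\) and \(1/R\) are bounded by constants. Using \(|R - 1| \leq (1+R)|\log R|\) and the inequalities of Burkholder, Markov and Cauchy--Schwarz, we get
\begin{equation}\label{eq:R}
\|R - 1\|_p + P(\tau < T)^{1/p} \leq Ch_\lambda, \qquad \|\cdot\|_{L^p(P)} \leq C\|\cdot\|_{L^{2p}(Q)}.
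\end{equation}
The last bound also holds with \(P\) and \(Q\) exchanged. By Girsanov's theorem, the law of \((\omega^*, (X^i_0, B^i)_{i \leq k})\) under \(Q\) equals the law of \((\omega^*, (\zeta_i)_{i \leq k})\) under \(P\).

Write \(I^B_\lambda\) for the convolution driven by \(B\), so that \(I^B_\lambda(f) = I_\lambda(f) + K_\lambda(f, \vartheta\1_{[0,\tau]})\). Define \(\tilde X\) and \(U\) by
\[
\tilde X = SX_0 + I^B_0(\bar F(\tilde X)), \qquad U = I_0^B(D\bar F(\tilde X)U) + J_\lambda I^B_\lambda(\xi(\tilde X)).
\]
By \eqref{eq:control}, \(X^\lambda\) solves the first equation on \([0,\tau]\). Applying (G) under \(Q\) to \((X^\lambda - \tilde X)\1_{[0,\tau]}\), we see that \(X^\lambda = \tilde X\) on \([0,\tau]\).

Under \(Q\), the pair \((\tilde{\mathbf X}, \mathbf{B})\) is independent of \(\omega^*\), and \(U\) depends on \(\omega^*\) linearly through the centered field \(\xi\). By the stochastic Fubini theorem, the average of \(U\) over \(\omega^*\) solves the homogeneous linear equation, so it vanishes. In particular,
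\begin{equation}\label{eq:center}
\E[R\mathbf{U} \mid \tilde{\mathbf X}] = 0.
\end{equation}
Still under \(Q\), \eqref{eq:infl}, \eqref{eq:xi}, \eqref{eq:conv} and (G) give
\[
[\xi(\tilde X)]_p \leq C\eps, \qquad \tn{U}_p \leq Cv_\lambda, \qquad \tn{U - U^{(j)}}_p \leq C\eps v_\lambda,
\]
where \((j)\) refers to resampling \(\omega^*_j\) with \((X_0,B)\) fixed. The operator \(\Gamma \triangleq D\xi(t,\tilde X_t)\), with values measured in \(|\cdot|_r\), is centered as well. By (A2) and \eqref{eq:infl}, Lemma~\ref{lem:ES}~(ii) applies to \(\Gamma\) and \(U_t\) with \(\kappa_1 = C/N\) and \(\kappa_2 = C\eps v_\lambda\). Hence
\begin{equation}\label{eq:star}
[D\xi(\tilde X)U]_p \leq C\eps v_\lambda\log(2N).
\end{equation}
This is the only place where (A2) is used. By \eqref{eq:R}, the bounds for \(\xi(\tilde X)\), \(U\) and \(D\xi(\tilde X)U\) also hold under \(P\), to which we now return.

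Subtracting the equations for \(V^\lambda\) and \(U\), we find that \(V^\lambda - U = \cL(V^\lambda - U) + \cR\) on \([0,\tau]\), where
\[
\cR \triangleq (I_0 - I_\lambda)(D\xi(\tilde X)U) - K_0(D\bar F(\tilde X)U, \vartheta) - J_\lambda K_\lambda(\xi(\tilde X), \vartheta).
\]
By \eqref{eq:conv} and the bounds above, \(\tn{\cR}_p \leq Cv_\lambda(\eps\log(2N) + h_\lambda)\). By (G), the same bound holds for \((V^\lambda - U)\1_{[0,\tau]}\). For the remaining part,
\[
\tn{(V^\lambda - U)\1_{(\tau,T]}}_p \leq \tn{V^\lambda - U}_{2p}\, P(\tau < T)^{1/(2p)} \leq Cv_\lambda h_\lambda.
\]
Together with \eqref{eq:tuple} and \eqref{eq:R}, this yields
\[
\|\mathbf{V}^\lambda - R\mathbf{U}\|_p \leq \|\mathbf{V}^\lambda - \mathbf{U}\|_p + \|1 - R\|_{2p}\|\mathbf{U}\|_{2p} \leq C\sqrt k\, v_\lambda(h_\lambda + \eps\log(2N)).
\]
Since \(P(\mathbf{X}^\lambda \neq \tilde{\mathbf X}) \leq P(\tau < T)\), the estimate \eqref{eq:key} follows from Lemma~\ref{lem:cond}, \eqref{eq:center}, \eqref{eq:V} and \eqref{eq:R}.

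\step{Step 5: Conclusion.}
Set \(\mathsf{d}(k,N) \triangleq \W^\X_q(\Law(\mathbf{X}^\infty), \mu^{\otimes k})\). By \eqref{eq:Y}, Lemma~\ref{lem:transport} and \eqref{eq:key}, for every \(\Lambda \geq 0\),
\begin{equation}\label{eq:d}
\mathsf{d}(k,N) \leq C\Big(\sqrt{\frac kN}\,(1+\Lambda)^{-a} + \frac kN\int_0^\Lambda \frac{d\lambda}{(1+\lambda)^{2a}} + \frac{\sqrt k\log(2N)}{N}\Big).
\end{equation}
Let \(\theta_a \triangleq 1/(2-2a) \in (1/2,1)\) and choose \(1 + \Lambda = (N/k)^{\theta_a}\). Then each term is at most \(C(k/N)^{\theta_a}\).

It remains to bound \(\phi(t) \triangleq \int_0^t e_N(s)^q ds\). Lemma~\ref{lem:dec} with \(k = 1\) and the triangle inequality give
\[
\phi(t) \leq C\big(\mathsf{d}(1,N) + 1/N\big)^q + C\int_0^t \phi(s)ds.
\]
Using Gronwall's lemma, and then Lemma~\ref{lem:dec} for general \(k\), we arrive at
\begin{equation}\label{eq:final}
\W_q^\X(P^{N,k}, \mu^{\otimes k}) \leq \mathsf{d}(k,N) + C\sqrt k\,\mathsf{d}(1,N) + Ck/N.
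\end{equation}
As \(\sqrt k\,N^{-\theta_a} \leq (k/N)^{\theta_a}\), the theorem follows. \qed

\section{Proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}
After some pointwise estimates in Step 0, we deduce the upper bounds in Step 1. In Steps 2 and 3 we show that a weighted average of the noise intensity has fluctuations of order \(\eps\). In Steps 4 and 5 we detect these fluctuations from the paths.

\step{Step 0: Pointwise Estimates.}
Let \(\kp_t\) be the convolution kernel of \(S_t\). Then \(\int \kp_t\, dz = 1\) and
\[
\|\kp_t\|_E^2 = \sum_{n \in \mathbb{Z}^d} e^{-2t|2\pi n|^{2m}} \asymp t^{2\alpha-1}, \qquad 0 < t \leq T.
\]
We write \(y = (t,z) \in (0,T] \times \Td\) and \(\pn{Z_t}_p \triangleq \sup_z \|Z(t,z)\|_p\). The notation \(Z = O(\kappa)\) means that \(\sup_t \pn{Z_t}_p \leq C\kappa\) for every \(p\), with \(C\) depending on \(p\). A predictable \(\mathbb{R}^2\)-valued field \(f\) defines a drift and, by multiplication, a noise coefficient. The inequalities of Burkholder, Cauchy--Schwarz and Minkowski give
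\begin{equation}\label{eq:point}
\pn{I_0(f)_t}_p^2 \leq C\int_0^t (t-s)^{2\alpha-1}\pn{f_s}_p^2\, ds, \qquad p \geq 2.
\end{equation}
We use Gronwall's lemma in the following form. If \(\phi \geq 0\) is bounded, \(\psi \geq 0\), and \(\phi(t) \leq C\int_0^t (t-s)^{2\alpha-1}(\phi + \psi)(s)ds\), then \(\phi\) can be deleted from the right-hand side after enlarging \(C\). Picard iteration with \eqref{eq:point} provides random field versions of all processes which occur.

Let \(\bar u^i\) solve the MKV equation with the input \(\zeta_i\), and write \(\bar u \triangleq \bar u^1\). The map \(y \mapsto \bar u(y)\) is continuous in \(L^2(\Omega)\) for \(t > 0\). Set
\[
\bar\ks(y,r) \triangleq \E[\ks(r, \bar u(y))], \qquad \ks^i(y) \triangleq \frac1N\sum_{j=1}^N \ks(u^i(y), u^j(y)),
\]
and define \(\bar\kb\) and \(\kb^i\) in the same way. Conditioning on \(\bar u^i\) shows that \(\frac1N\sum_j \ks(\bar u^i, \bar u^j) - \bar\ks(\cdot, \bar u^i) = O(\eps)\), and similarly for \(\kb\). So \eqref{eq:point} and Gronwall's lemma give the classical coupling estimates
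\begin{equation}\label{eq:szn}
u^i - \bar u^i = O(\eps), \qquad \ks^i - \bar\ks(\cdot,u^i) = O(\eps), \qquad \kb^i - \bar\kb(\cdot,u^i) = O(\eps).
\end{equation}
The coefficients \(\bar F\) and \(\xi\) from Section~\ref{sec:upper} now act pointwise through functions \(\bar F(y,\cdot)\) and \(\xi(y,\cdot)\), which are bounded in \(C^2_b(\mathbb{R},\mathbb{R}^2)\). By \eqref{eq:szn} and the independence of the \(\bar u^j\), uniformly in \(r \in \mathbb{R}\),
\begin{equation}\label{eq:xipoint}
|\xi(\cdot,r)| + |\partial_r\xi(\cdot,r)| = O(\eps).
\end{equation}

\step{Step 1: The Upper Bounds.}
Multiplication by \(g \in E\), followed by \(S_r\), has Hilbert--Schmidt norm \(\|\kp_r\|_E\|g\|_E\). Hence (A1) holds, where differentiability follows from dominated convergence. Condition (A3) holds by linearity, and (A4) holds because \(\inf\ks > 0\).

Condition (A2) may fail, but it was used only for \eqref{eq:star}, which we now verify directly. Under \(Q\), the field \(\tilde X\) is independent of the environment. So \(\xi(\tilde X)\) and \(\partial_r\xi(\tilde X)\) are \(O(\eps)\), by \eqref{eq:xipoint}. The operator \(J_\lambda I_\lambda^B\) is the convolution with \(te^{-\lambda t}S_t\). Thus \eqref{eq:point} and Gronwall's lemma give \(U = O(v_\lambda)\). By H\"older's inequality, \eqref{eq:star} holds, even without the logarithm. This proves the upper bounds in (i).

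In the situation of (ii), \(\xi\) has no noise component. For such integrands, H\"older's inequality gives \eqref{eq:max} with the factor \((1+\lambda)^{1/p-1}\). Also, since \(\|\kp_t\|_{L^1} \leq Ct^{\alpha-1/2}\), we have \(J_\lambda I_\lambda^B(\xi(\tilde X)) = O(\eps(1+\lambda)^{-3/2-\alpha})\). In Section~\ref{sec:upper}, the decay \((1+\lambda)^{-a}\) was used only for integrands built from \(\xi\). Therefore, for large \(q\), \eqref{eq:d} and \eqref{eq:final} hold on both path spaces with \(a = 1/2 + \alpha\) and without the logarithm. Letting \(\Lambda \to \infty\) proves (ii).

\step{Step 2: Choice of a Weight.}
From now on \(\partial_2\ks \not\equiv 0\). Let \(y_0 \triangleq (T,0)\). For small \(\delta > 0\), set \(G^j \triangleq (S_\delta\bar u^j_{T-\delta})(0)\) and \(\pi(t,z) \triangleq \kp_{T-t}(z)\1_{t > T-\delta}\). Then
\begin{equation}\label{eq:last}
\bar u^j(y_0) = G^j + \int \pi\,\bar\kb(\cdot,\bar u^j)\,dy + \int \pi\,\bar\ks(\cdot,\bar u^j)\,dW^j.
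\end{equation}
Here \(\int\pi^2 dy \asymp \delta^{2\alpha}\), and the first integral is bounded by \(C\delta^{1/2+\alpha} \leq C\delta^{2\alpha}\). In Steps 2 and 3, constants do not depend on \(\delta\) until \(\delta\) is fixed.

The law of \(\bar u(y_0)\) has full support. Indeed, take \(r \in \mathbb{R}\), and choose \(M\) with \(P(|G^1| \leq M) \geq 1/2\). Pass to the equivalent measure under which the noise has the bounded drift \(\1_{|G^1| \leq M}(r - G^1)/(\delta\bar\ks)\) after time \(T - \delta\). On \(\{|G^1| \leq M\}\), \eqref{eq:last} then expresses \(\bar u(y_0) - r\) as a variable with \(L^2\)-norm at most \(C\delta^\alpha\). As \(\delta\) is arbitrary, every neighborhood of \(r\) has positive probability.

Choose \(r_1, r_2\) such that \(w \triangleq \ks(\cdot,r_1) - \ks(\cdot,r_2)\) is not identically zero, and define
\[
\psi(r) \triangleq \E\big[w(\bar u(y_0))\,\bar\ks(y_0,\bar u(y_0))\,\ks(\bar u(y_0), r)\big].
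\]
Then \(\psi \in C^2_b(\mathbb{R})\). By the full support, \(\psi(r_1) - \psi(r_2) > 0\), and hence \(\E[\psi'(\bar u(y_0))^2] > 0\). The variables
\[
\gamma_j \triangleq \psi'(G^j)\int\pi\, dW^j
\]
are i.i.d., centered and \(O(\delta^\alpha)\). Expanding \(\psi\) around \(G^j\) in \eqref{eq:last}, we get
\[
\E[\gamma_j\psi(\bar u^j(y_0))] = \E\Big[\psi'(G^j)^2\int\pi^2\,\bar\ks(\cdot,\bar u^j)\,dy\Big] + O(\delta^{3\alpha}).
\]
Since \(G^j \to \bar u^j(y_0)\) in \(L^2\) as \(\delta \to 0\), there is a \(c > 0\) such that for all small \(\delta\)
\begin{equation}\label{eq:cov}
\E[\gamma_j\psi(\bar u^j(y_0))] \geq c\delta^{2\alpha}.
\end{equation}

\step{Step 3: The Noise Intensity Fluctuates.}
For small \(\rho > 0\) let \(\mathscr{O} \triangleq [T-\rho,T] \times [0,\rho]^d\). Consider a grid of boxes with duration \(1/\lambda\) and spatial side \(\lambda^{-1/(2m)}\). Each has volume \(\lambda^{-1/\theta}\). For a box \(\beta\), let \(\beta^-\) be its predecessor in time. Below, \(\beta\) runs over the boxes with \(\beta \cup \beta^- \subset \mathscr{O}\), and \(i\) runs over \(1, \dots, k\). For \(\lambda \geq \lambda_0(\rho)\), the number \(n\) of pairs \((i,\beta)\) is of order \(k\lambda^{1/\theta}\).

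Let \(\phi_\beta \in C_c^\infty(\beta)\) be rescaled copies of one bump function, with \(\int\phi_\beta^2 dy = 1\). For \(x \in L^2([0,T] \times \Td)\), let \(w_\beta(x)\) be the value of \(w\) at the mean of \(x\) over \(\beta^-\). Define
\[
\Xi \triangleq \frac1n\sum_{i,\beta} w_\beta(u^i)\int\phi_\beta^2\, D^i\, dy, \qquad D^i \triangleq (\ks^i)^2 - \bar\ks(\cdot,u^i)^2.
\]

\begin{lemma}\label{lem:signal}
There are \(\rho, c_0 > 0\) and \(N_0\) such that \(P(|\Xi| \geq c_0\eps) \geq c_0\) for all \(N \geq N_0\), \(k \leq N\) and \(\lambda \geq \lambda_0(\rho)\).
\end{lemma}
\begin{proof}
By \eqref{eq:szn}, \(D^i = O(\eps)\), and so \(\|\Xi\|_4 \leq C\eps\). By the Paley--Zygmund inequality, it suffices to bound \(\|\Xi\|_2/\eps\) from below. Since \(\|\sum_{j \leq N}\gamma_j\|_2 \leq C/\eps\), it is enough to bound \(\E[\Xi\sum_j\gamma_j]\) from below. By exchangeability, this expectation is an average of the numbers
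\[
\Theta_\beta(y) \triangleq \sum_{j=1}^N\E[w_\beta(u^1)D^1(y)\gamma_j] = (N-1)\E[w_\beta(u^1)D^1(y)\gamma_2] + O(\eps), \qquad y \in \beta.
\]

Let a hat indicate that the increments of \(W^2\) after \(T - \delta\) are resampled. Every quantity with a hat is uncorrelated with \(\gamma_2\). As the kernels are bounded, \(u^2 - \hat u^2 = O(\delta^\alpha)\). By \eqref{eq:point}, the number \(\kappa \triangleq \max_{j \neq 2}\sup_t\pn{u^j_t - \hat u^j_t}_p\) satisfies \(\kappa \leq C\delta^\alpha(\kappa + \delta^\alpha/N)\). We only need this for \(p = 2\), and for small \(\delta\) it gives \(\kappa \leq C\delta^{2\alpha}/N\). Hence, with errors measured in \(L^2\),
\[
N(\ks^1 - \hat\ks^1) = \ks(u^1,u^2) - \ks(u^1,\hat u^2) + O(\delta^{2\alpha}).
\]
The quantities \(w_\beta(u^1)\) and \(\bar\ks(\cdot,u^1)\) change only by \(O(\delta^{2\alpha}/N)\). Using \eqref{eq:szn} for both systems, we obtain
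\[
N\big(w_\beta(u^1)D^1 - w_\beta(\hat u^1)\hat D^1\big) = 2w_\beta(\bar u^1)\,\bar\ks(\cdot,\bar u^1)\big(\ks(\bar u^1,\bar u^2) - \ks(\bar u^1,\hat{\bar u}^2)\big) + O(\delta^{2\alpha} + \eps).
\]
We multiply by \(\gamma_2\) and take expectations. The terms with a hat drop out, and
\[
\Theta_\beta(y) = 2\E\big[w_\beta(\bar u^1)\,\bar\ks(y,\bar u^1(y))\,\ks(\bar u^1(y),\bar u^2(y))\,\gamma_2\big] + O(\delta^{3\alpha} + \eps).
\]
As \(\rho \to 0\), the expectation converges to \(\E[\gamma_2\psi(\bar u^2(y_0))]\), uniformly in \(\lambda\), \(\beta\) and \(y\). This follows from the \(L^2\)-continuity of \(\bar u\) and the independence of \(\bar u^1\) and \((\bar u^2,\gamma_2)\). In view of \eqref{eq:cov}, we can fix first \(\delta\), then \(\rho\) and then \(N_0\) such that \(\Theta_\beta(y) \geq c\delta^{2\alpha}\).
\end{proof}

\step{Step 4: A Statistic on Path Space.}
Let \(\langle\cdot,\cdot\rangle\) and \(\|\cdot\|\) refer to \(L^2([0,T] \times \Td)\) and its \(k\)-th power. Define
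\begin{gather*}
\mathsf{M}_\beta(x) \triangleq -\langle x, (\partial_t + A)\phi_\beta\rangle - \langle\bar\kb(\cdot,x), \phi_\beta\rangle, \qquad \mathsf{Q}_\beta(x) \triangleq \int\phi_\beta^2\,\bar\ks(\cdot,x)^2 dy,\\
\Psi(\mathbf{x}) \triangleq \frac{1}{\sqrt n}\sum_{i,\beta} w_\beta(x^i)\big(\mathsf{M}_\beta(x^i)^2 - \mathsf{Q}_\beta(x^i)\big), \qquad \mathsf{K}(\mathbf{x}) \triangleq \Big(1 + \frac1n\sum_{i,\beta}\mathsf{M}_\beta(x^i)^4\Big)^{1/2}.
\end{gather*}

\begin{lemma}\label{lem:stat}
For all \(\mathbf{x}\) and \(\mathbf{x}'\),
\begin{equation}\label{eq:lip}
|\Psi(\mathbf{x}) - \Psi(\mathbf{x}')| \leq C\lambda\big(\mathsf{K}(\mathbf{x}) + \mathsf{K}(\mathbf{x}')\big)\|\mathbf{x} - \mathbf{x}'\|.
\end{equation}
Moreover,
\begin{equation}\label{eq:stat}
\E\big[|\Psi(\mathbf{u}) - \sqrt n\,\Xi| + |\Psi(\bar{\mathbf{u}})| + \mathsf{K}(\mathbf{u}) + \mathsf{K}(\bar{\mathbf{u}})\big] \leq C.
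\end{equation}
\end{lemma}
\begin{proof}
Let \(\phi = \sum_\beta c_\beta\phi_\beta\). As the supports are disjoint, \(\|\phi\|^2 = \sum_\beta c_\beta^2\), \(\|\partial_t\phi\| \leq C\lambda\|\phi\|\), and \(\|\Delta^l\phi\| \leq C\lambda^{l/m}\|\phi\|\) for \(l = \lceil m\rceil\). By interpolation, \(\|A\phi\| \leq C\lambda\|\phi\|\). Duality now gives
\[
\sum_\beta|\mathsf{M}_\beta(x) - \mathsf{M}_\beta(x')|^2 \leq C\lambda^2\|x - x'\|^2.
\]
The corresponding sums for the bounded functions \(w_\beta\) and \(\mathsf{Q}_\beta\) are at most \(C\lambda^{1/\theta}\|x - x'\|^2\), and \(1/\theta < 2\). So \eqref{eq:lip} follows from the Cauchy--Schwarz inequality.

The weak form of \eqref{eq:local} shows that \(\mathsf{M}_\beta(u^i) = \mathsf{m}_{i\beta} + \mathsf{e}_{i\beta}\), where
\[
\mathsf{m}_{i\beta} \triangleq \int\phi_\beta\,\ks^i\,dW^i, \qquad \mathsf{e}_{i\beta} \triangleq \langle\kb^i - \bar\kb(\cdot,u^i), \phi_\beta\rangle.
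\]
Both have bounded fourth moments, which bounds \(\E[\mathsf{K}(\mathbf{u})]\). By Bessel's inequality and \eqref{eq:szn}, \(\sum_{i,\beta}\E[\mathsf{e}_{i\beta}^2] \leq Ck\eps^2 \leq C\). Hence replacing \(\mathsf{M}_\beta(u^i)\) by \(\mathsf{m}_{i\beta}\) changes \(\Psi(\mathbf{u})\) by at most \(C\) in \(L^1\). After this replacement, \(\Psi(\mathbf{u}) - \sqrt n\,\Xi\) becomes
\[
\frac{1}{\sqrt n}\sum_{i,\beta} w_\beta(u^i)\Big(\mathsf{m}_{i\beta}^2 - \int\phi_\beta^2\,(\ks^i)^2 dy\Big).
\]
The weight \(w_\beta(u^i)\) is known at the initial time of \(\beta\). By It\^o's formula, each summand is therefore a stochastic integral w.r.t. \(W^i\) of a field supported in \(\beta\). So the summands are orthogonal, and they have bounded second moments. This proves the bounds for \(\mathbf{u}\). For \(\bar{\mathbf{u}}\) the same argument applies, with \(\mathsf{e}_{i\beta}\) and \(\Xi\) replaced by zero.
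\end{proof}

\step{Step 5: Conclusion.}
Let \((\mathbf{x},\mathbf{x}')\) be any coupling of \(P^{N,k}\) and \(\mu^{\otimes k}\). By Lemma~\ref{lem:signal}, \eqref{eq:stat} and Markov's inequality, there is a constant \(C_1\) such that, with probability at least \(c_0/2\),
\[
|\Psi(\mathbf{x})| \geq c_0\sqrt{n/N} - C_1, \qquad |\Psi(\mathbf{x}')| + \mathsf{K}(\mathbf{x}) + \mathsf{K}(\mathbf{x}') \leq C_1.
\]
Take \(\lambda = C_2(N/k)^\theta\), with a constant \(C_2 \geq \lambda_0(\rho)\) so large that \(c_0\sqrt{n/N} \geq 2C_1 + 1\). On the above event \(|\Psi(\mathbf{x}) - \Psi(\mathbf{x}')| \geq 1\), so \eqref{eq:lip} gives
\[
P\big(\|\mathbf{x} - \mathbf{x}'\| \geq C^{-1}(k/N)^\theta\big) \geq c_0/2.
\]
The norms of all our path spaces dominate a multiple of \(\|\cdot\|\). This proves the lower bounds for the Wasserstein distances and for the total variation distance.

Finally, fix \(N \geq N_0\) and \(k\), and let \(\lambda \to \infty\). By \eqref{eq:stat}, \(\Psi/\sqrt n \to 0\) in probability under \(\mu^{\otimes k}\). By \eqref{eq:stat} and Lemma~\ref{lem:signal}, this fails under \(P^{N,k}\). Hence \(P^{N,k}\) is not absolutely continuous w.r.t. \(\mu^{\otimes k}\). \qed

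\section{Proof of Theorem~\ref{theo:fixed}}\label{sec:fixed}
We follow Section~\ref{sec:upper} in case (a), with a different interpolation and with the pointwise estimates from Step 0 of Section~\ref{sec:sharp}. Fix \(t_0 \in (0,T]\). All processes live on \([0,t_0]\), and no constant depends on \(t_0\).

\step{Step 1: The Interpolation.}
Set \(\chi(t) \triangleq 1 - e^{-\lambda(t_0-t)}\) and \(\dot\chi \triangleq \partial_\lambda\chi\). We replace \eqref{eq:interp} by
\[
X^\lambda = SX_0 + I_0\big(\bar F(X^\lambda) + \chi\xi(X^\lambda)\big).
\]
By \eqref{eq:point}, \eqref{eq:xipoint} and Gronwall's lemma, \(X^\lambda - X^0 = O(\eps)\). Hence \(\xi(X^\lambda)\) and \(\partial_r\xi(X^\lambda)\) are \(O(\eps)\). The same tools give
\[
\pn{X^\lambda_{t_0} - X^\infty_{t_0}}_p^2 \leq C\eps^2\int_0^{t_0} r^{2\alpha-1}e^{-2\lambda r}dr \leq C\eps^2(1+\lambda)^{-2\alpha}.
\]
As before, the curve is Lipschitz and differentiable in \(\lambda\), and its derivative solves
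\[
V^\lambda = I_0\big(\partial_r(\bar F + \chi\xi)(X^\lambda)V^\lambda + \dot\chi\xi(X^\lambda)\big).
\]
For \(s \leq t \leq t_0\) we have \(\dot\chi(s) \leq C(1+\lambda)^{-1}e^{-\lambda(t-s)/2}\). Therefore
\begin{equation}\label{eq:chi}
\eps^2\int_0^t (t-s)^{2\alpha-1}\dot\chi(s)^2 ds \leq Cv_\lambda^2, \qquad v_\lambda = \eps(1+\lambda)^{-1-\alpha},
\end{equation}
and \(V^\lambda = O(v_\lambda)\).

\step{Step 2: A Cheaper Control.}
We only have to reproduce \(X^\lambda\) at the time \(t_0\). Let \(\lambda > 0\), and let \(Y\) solve on \([0,t_0)\) the equation
\[
Y_t = (t_0 - t)\Phi_t, \qquad \Phi \triangleq I_0\Big(\frac{f}{t_0 - \cdot}\Big), \qquad f \triangleq \bar F(X^\lambda) - \bar F(X^\lambda - Y) + \chi\xi(X^\lambda).
\]
Since \(r \mapsto (1 - e^{-\lambda r})/r\) decreases, \((t_0-t)/(t_0-s) \leq \chi(t)/\chi(s)\) for \(s \leq t\). So \eqref{eq:point} and Gronwall's lemma, applied to \(\pn{Y_t}_p^2/\chi(t)^2\) on compact subintervals, give \(\pn{Y_t}_p + \pn{f_t}_p \leq C\eps\chi(t)\). Using \eqref{eq:point} again,
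\begin{equation}\label{eq:energy}
\int_0^{t_0}\pn{\Phi_t}_p^2\, dt \leq C\eps^2\int_0^{t_0}(1 \wedge \lambda r)^2 r^{2\alpha-2}dr \leq C\eps^2\lambda^{1-2\alpha}.
\end{equation}
The stochastic Fubini theorem shows that \(Y = I_0(f) - J_0(\Phi)\), and \(Y\) extends continuously by \(Y_{t_0} = 0\). Thus \(Z \triangleq X^\lambda - Y\) satisfies
\[
Z = SX_0 + I_0(\bar F(Z)) + J_0(\Phi), \qquad Z_{t_0} = X^\lambda_{t_0}.
\]

\step{Step 3: The Conditional Velocity.}
Define \(\tau, R, Q, B\) and \(\tilde X\) as in Step 4 of Section~\ref{sec:upper}, with the horizon \(t_0\) and the control \(\vartheta \triangleq \Phi/\bar\ks(\cdot,Z)\). By \eqref{eq:energy}, the bounds \eqref{eq:R} hold with
\[
h_\lambda \triangleq \sqrt k\,\eps(1+\lambda)^{1/2-\alpha}.
\]
Moreover, \(\tilde X = Z\) on \([0,\tau]\). In particular, \(\tilde{\mathbf X}_{t_0} = \mathbf{X}^\lambda_{t_0}\) on \(\{\tau = t_0\}\). Let \(U\) solve
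\[
U = I_0^B\big(\partial_r\bar F(\tilde X)U + \dot\chi\xi(\tilde X)\big).
\]
The argument for \eqref{eq:center} gives \(\E[R\mathbf{U}_{t_0} \mid \tilde{\mathbf X}_{t_0}] = 0\), and \eqref{eq:chi} gives \(U = O(v_\lambda)\). On \([0,\tau]\) we have \(V^\lambda - U = I_0(\partial_r(\bar F + \chi\xi)(X^\lambda)(V^\lambda - U)) + \cR\), where
\begin{align*}
\cR \triangleq{}& I_0\Big(\big[\partial_r\bar F(X^\lambda) - \partial_r\bar F(Z) + \chi\partial_r\xi(X^\lambda)\big]U + \dot\chi\big[\xi(X^\lambda) - \xi(Z)\big]\Big)\\
&- K_0\big(\partial_r\bar F(Z)U + \dot\chi\xi(Z), \vartheta\big).
\end{align*}
The first square bracket is \(O(\eps)\). The second is bounded by \(|Y|(|\partial_r\xi(X^\lambda)| + C|Y|)\), so it is \(O(\eps^2)\). By \eqref{eq:point} and \eqref{eq:chi}, the first line is \(O(\eps v_\lambda)\). For the second line we use the Cauchy--Schwarz inequality in the form
\[
\pn{K_0(f,\vartheta)_t}_p^2 \leq C\int_0^t (t-s)^{2\alpha-1}\pn{f_s}_{2p}^2\, ds\ \int_0^t\pn{\vartheta_s}_{2p}^2\, ds.
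\]
With \eqref{eq:chi} and \eqref{eq:energy}, we conclude that \(\cR = O(v_\lambda h_\lambda)\). Using (G) before \(\tau\), H\"older's inequality after \(\tau\), and Lemma~\ref{lem:cond} with \(\Y = E^k\), we obtain
\[
\big\|\E[\mathbf{V}^\lambda_{t_0} \mid \mathbf{X}^\lambda_{t_0}]\big\|_p \leq C\sqrt k\, v_\lambda h_\lambda = C\frac kN(1+\lambda)^{-1/2-2\alpha}.
\]
For \(\lambda = 0\) the same holds, with \(Y = \Phi = 0\).

\step{Step 4: Conclusion.}
By Lemma~\ref{lem:transport},
\[
\W^E_p(\Law(\mathbf{X}^\infty_{t_0}), \mu_{t_0}^{\otimes k}) \leq C\sqrt{\frac kN}\,(1+\Lambda)^{-\alpha} + C\frac kN\int_0^\Lambda\frac{d\lambda}{(1+\lambda)^{1/2+2\alpha}}.
\]
Recall that \(\alpha = 1/2 - d/(4m)\). For \(1 + \Lambda = (N/k)^{2m/d}\), the right-hand side is at most \(C\mathsf{r}(k/N)\). Lemma~\ref{lem:dec} with \(k = 1\) and Gronwall's lemma now give \(\sup_t e_N(t) \leq C\mathsf{r}(1/N)\). Since \(k/N + \sqrt k\,\mathsf{r}(1/N) \leq C\mathsf{r}(k/N)\), a second application of Lemma~\ref{lem:dec} proves the theorem. \qed

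\end{document}
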